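\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\define}{\textbf}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Vv}{\mathcal{V}}
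\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Mbar}{\bar{M}}
\newcommand{\Mmbar}{\bar{\mathcal{M}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Positivity of descendant and local invariants]{Positivity of equivariant descendant and local Gromov-Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson and Chen proved that the primary equivariant Gromov-Witten invariants of $G/P$ are Graham-positive. We extend this to the whole genus-zero descendant theory, in a basis obtained by shifting $\psi$ by the sum of the Schubert divisors. Up to an explicit sign, the same holds for total spaces of sums of negative line bundles over $G/P$. The shift is the smallest possible, and we characterize the largest set of descendant insertions for which positivity holds on $G/P$. We also prove a $K$-theoretic positivity theorem with descendants, which contains the recent one for small quantum $K$-theory.
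\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Fix a complex semisimple group $G$ of adjoint type, with a maximal torus, a Borel subgroup and a parabolic subgroup $T\subset B\subseteq P$, and put $X=G/P$. Write $\alpha_1,\ldots,\alpha_n$ for the simple roots of $B$, and $B^-$ for the opposite Borel subgroup. A minimal coset representative $w\in W^P$ indexes two Schubert varieties, $X(w)=\bar{BwP/P}$ and $Y(w)=\bar{B^-wP/P}$, with classes $x(w)$ and $y(w)$ in $H_T^*X$. An element of $H_T^*(\pt;\RR)=\RR[\alpha_1,\ldots,\alpha_n]$ is \emph{Graham-positive} if its coefficients are nonnegative.

For $r\geq 2$, let $\Mm=\Mmbar_{0,r+1}(X,\dd)$ be the stack of genus-zero stable maps of degree $\dd$ with marked points $p_0,\ldots,p_r$. It carries evaluation maps $\ev_i$ and cotangent lines $\LL_i$, and we put $\psi_i=c_1^T(\LL_i)$. For $\gamma=\sum\sigma_k\psi^k$ in $H_T^*(X)[\psi]$, set $\gamma^{(i)}=\sum\ev_i^*(\sigma_k)\psi_i^k$. The equivariant \emph{descendant invariants} are
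\[
 \langle\gamma_1,\ldots,\gamma_r;\gamma_0\rangle_\dd=\int_\Mm\gamma_0^{(0)}\gamma_1^{(1)}\cdots\gamma_r^{(r)}.
\]
Those not involving $\psi$ are called \emph{primary}, and for them Anderson and Chen proved the following.

\begin{theorem}[{\cite{ac}}]\label{t:ac}
The invariant $\langle y(v_1),\ldots,y(v_r);x(w)\rangle_\dd$ belongs to $\NN[\alpha_1,\ldots,\alpha_n]$.
\end{theorem}

The case $r=2$ is due to Graham \cite{graham} for $\dd=0$ and to Mihalcea \cite{mihalcea} in general. Powers of $\psi$ cannot simply be inserted in this statement: on $\PP^1$ one has $\langle\psi^2,1;x(\id)\rangle_1=-1$. We will see that a triangular change of basis repairs this, and that the target need not be homogeneous or compact.

Every nef line bundle on $X$ has the form $\Oo(\sum a_\alpha Y(s_\alpha))$, where the sum is over the Schubert divisors and $a_\alpha\geq0$. We always linearize it so that the tautological section is $T$-invariant. Let $H=\Oo(\sum Y(s_\alpha))$ be the minimal ample bundle, and let $h=\sum y(s_\alpha)$ be its class.

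\begin{definition}
The \define{shifted descendants} are
\[
 \theta_0=1,\qquad \theta_k=\psi\,(\psi+h)^{k-1}\quad(k\geq1).
\]
\end{definition}

Since $\theta_k$ is monic of degree $k$ in $\psi$, the classes $\theta_k\,y(v)$ form a basis of $H_T^*(X)[\psi]$ over $H_T^*(\pt)$, and so do the classes $\theta_k\,x(w)$.

Now let $L_1,\ldots,L_m$ be nef line bundles with $L_j\cdot\dd>0$, let an auxiliary torus $(\CC^*)^m$ scale $L_j$ with weight $t_j$, and put $E=\bigoplus L_j^{-1}$. If $\pi$ and $f$ denote the universal curve and map over $\Mm$, then $R^1\pi_*f^*E$ is a vector bundle of rank $\rho=\sum(L_j\cdot\dd-1)$. Inserting its equivariant Euler class in the integral gives the \emph{local invariants} $\langle\cdots\rangle^E_\dd$, which are the genus-zero invariants of the total space of $E$. For $m=0$ they are the invariants of $X$.

\begin{theorem}\label{t:main}
For all $v_1,\ldots,v_r,w\in W^P$ and all $k_0,\ldots,k_r\geq0$,
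\[
 (-1)^\rho\,\big\langle\theta_{k_1}y(v_1),\ldots,\theta_{k_r}y(v_r);\theta_{k_0}x(w)\big\rangle^E_\dd
 \in\QQ_{\geq0}[\alpha_1,\ldots,\alpha_n,t_1,\ldots,t_m].
\]
\end{theorem}

This has content even without descendants or equivariance. For example, a nonzero invariant of degree $\dd\ne0$ of the local Calabi-Yau variety $K_X$, with Schubert insertions, has sign $(-1)^{c_1(X)\cdot\dd-1}$. (The divisor equation takes care of invariants with fewer than three points.) By the log-local correspondence \cite{vggr}, it also follows that for every smooth divisor in $X$, the genus-zero maximal tangency invariants with Schubert insertions are nonnegative.

Our second result says how far positivity on $X$ extends. Call a class $\gamma\in H_T^*(X;\RR)[\psi]$ a \emph{positive input} if $\langle\gamma,1,\ldots,1;x(w)\rangle_\dd$ is Graham-positive for all $w$, $\dd$ and $r\geq2$. Call it a \emph{positive output} if $\langle y(v),1,\ldots,1;\gamma\rangle_\dd$ is Graham-positive for all $v$, $\dd$ and $r\geq 2$. For $\dd\neq0$, the string equation reduces these tests to two-point invariants.

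\begin{theorem}\label{t:sharp}\
\begin{enumerate}
\item Let $\lambda\in H_T^2(X;\RR)$. The invariants of Theorem~\ref{t:main} with $m=0$ all remain Graham-positive when $h$ is replaced by $\lambda$ if and only if $\lambda-h$ is a nonnegative combination of the classes $y(s_\alpha)$ and the simple roots.
\item If $\gamma_1,\ldots,\gamma_r$ are positive inputs and $\gamma_0$ is a positive output, then $\langle\gamma_1,\ldots,\gamma_r;\gamma_0\rangle_\dd$ is Graham-positive.
\end{enumerate}
\end{theorem}

Since $1=y(\id)$, no insertions beyond those in (2) can be admitted to Theorem~\ref{t:ac}.

Finally we turn to $K$-theory. Put $\Oo^v=[\Oo_{Y(v)}]$ and $\xi_w=[\Oo_{X(w)}(-\partial X(w))]$, and let
\[
 \Aa_i=\LL_i\otimes\ev_i^*H .
\]
Fix $\nu\geq1$ such that every $\Aa_i^\nu$ is globally generated; Corollary~\ref{c:psi} shows that this is possible.

\begin{theorem}\label{t:K}
Let $k_i,l_i\geq0$ for $0\leq i\leq r$, and set
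\[
 \delta=\ell(w)+c_1(X)\cdot\dd+r-2-\sum\ell(v_i)-\sum k_i.
\]
Then
\[
 (-1)^\delta\,\chi^T\Big(\Mm,\ \LL_0^{-1}\cdot\prod_{i=0}^r\Aa_i^{-l_i}(1-\Aa_i^{-\nu})^{k_i}\cdot\ev_0^*\xi_w\cdot\prod_{i=1}^r\ev_i^*\Oo^{v_i}\Big)
\]
lies in $\NN[e^{-\alpha_1}-1,\ldots,e^{-\alpha_n}-1]$.
\end{theorem}

When $r=2$ and all $k_i$ and $l_i$ vanish, these Euler characteristics are the structure constants of the small equivariant quantum $K$-ring, by \cite[Remark~5.3]{bm} and \eqref{eq:compare} below. That case was recently proved by Buch, Chaput, Mihalcea and Perrin \cite{bcmp}, and by Yang \cite{yang} for $P=B$, extending the degree-zero theorems of \cite{brion,agm}.

The proofs rest on the fact that certain direct image bundles on $\Mm$ are nef and have positive weights (\S\ref{s:nef}). Combined with a transversality lemma, this gives Theorem~\ref{t:main} in \S\ref{s:transverse}. Theorems~\ref{t:sharp} and~\ref{t:K} are proved in \S\ref{s:sharp} and \S\ref{s:K}.

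Several ingredients come from earlier work. Non-equivariant semiampleness of $\psi_i+\ev_i^*h$ goes back to Coskun, Harris and Starr \cite{chs}, whose device of marking a hyperplane section we use; see also \cite[Remark~3.4]{bcmp} and \cite{cl}. Nefness of the direct images is an elementary case of semipositivity as in \cite{kollar}. Theorem~\ref{t:sharp}(2) uses the comparison of descendants and ancestors due to Kontsevich and Manin \cite{km}. In $K$-theory, the use of Kawamata-Viehweg vanishing is Brion's, the boundary divisor is the one used for three points in \cite{bcmp,yang}, and the induction on one weight at a time is modeled on \cite{graham}.

\begin{remark}
The restriction to genus zero is necessary, even for primary invariants: the genus-one invariant of lines through two points of $\PP^3$ is $-1/12$ \cite{getzler}. Also, Theorem~\ref{t:K} is not a full lift of Theorem~\ref{t:main}. It has no counterpart of the Euler class of $R^1\pi_*f^*E$, or of the unshifted factor $\psi$ in $\theta_k$.
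\end{remark}

\section{Setup}

\subsection{Graham-nef bundles}

Let $\Lambda=\sum\RR_{\geq0}\,\alpha_i$. As $G$ is adjoint, the characters of $T$ are the integer combinations of the $\alpha_i$. By a \emph{$T$-stack} we mean a smooth proper Deligne-Mumford stack with a $T$-action and a projective coarse space. A point is \emph{fixed} if its image in the coarse space is. A finite cover of $T$ then acts on the fiber of any equivariant bundle at that point, so the fiber has rational weights. Some power of any equivariant line bundle descends to the coarse space. A vector bundle is \emph{nef} if, after pullback to any smooth projective curve, all its quotient line bundles have nonnegative degree.

\begin{definition}
An equivariant vector bundle on a $T$-stack or a projective $T$-variety is \define{Graham-nef} if it is nef and its weights at all fixed points lie in $\Lambda$.
\end{definition}

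This property passes to pullbacks, to quotient bundles, and to tensor products of line bundles. The weight of $\Oo(Y(s_\alpha))$ at $u\in W^P$ is $\varpi_\alpha-u\varpi_\alpha\in\Lambda$, where $\varpi_\alpha$ is the fundamental weight. So nef line bundles on $X$ are Graham-nef.

\begin{lemma}\label{l:sections}
A globally generated Graham-nef line bundle is generated by a $T$-module of sections whose weights lie in $\Lambda$.
\end{lemma}

\begin{proof}
Take the span of the eigensections which are nonzero at some fixed point. Their weights lie in $\Lambda$. Their common zero locus is closed and $T$-stable and has no fixed points, so it is empty.
\end{proof}

We use the theorem of Fulton and Lazarsfeld in the following form: on a projective variety, a product of Schur polynomials in the Chern classes of nef bundles has nonnegative degree (\cite[\S3]{fl}; see \cite[\S8.3]{laz} for the nef case).

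\begin{lemma}\label{l:FL}
Let $\Zz$ be an effective $T$-invariant cycle on a $T$-stack $\Ss$, and let $\Theta$ be a product of Schur polynomials in the equivariant Chern classes of Graham-nef bundles. Then $\int_\Zz\Theta\in\QQ_{\geq0}[\alpha_1,\ldots,\alpha_n]$.
\end{lemma}

\begin{proof}
Let $\BB=\PP^{j_1}\times\cdots\times\PP^{j_n}$, and let $\EE\to\BB$ be the principal $T$-bundle for which $\alpha_i$ induces $\Oo(1)$ on the $i$th factor. The coefficient of $\alpha_1^{j_1}\cdots\alpha_n^{j_n}$ in $\int_\Zz\Theta$ is the degree of $\Theta$ on $\EE\times^T\Zz$. Each component of this cycle has a finite cover by a projective variety. So it suffices to show that a Graham-nef bundle $\Ee$ induces a nef bundle on $\EE\times^T\Ss$.

A power of the tautological quotient on $\PP(\Ee)$ descends to a Graham-nef line bundle $A$ on the coarse space $S$ of $\PP(\Ee)$, which is a normal projective $T$-variety. We must show that $A$ is nef on $\EE\times^TS$. Choose an ample equivariant bundle $A'$ on $S$, twisted by a character so that it is Graham-nef. For each $k\geq0$, Lemma~\ref{l:sections} applies to a power of $A^k\otimes A'$. Characters in $\Lambda$ induce globally generated bundles on $\BB$, so this power is globally generated on $\EE\times^TS$. Now let $k\to\infty$.
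\end{proof}

\subsection{Stable maps}

We refer to \cite{fp,kp,km} for the following facts. The stack $\Mm$ is an irreducible $T$-stack of dimension $\dim X+c_1(X)\cdot\dd+r-2$; we write $\Mbar$ for its coarse space. The group $G$ acts on it, and the $\ev_i$ are equivariant. Maps with reducible domain form a normal crossings divisor $\partial\Mm$. Since $r\geq2$, points outside $\partial\Mm$ have no automorphisms.

Let $\bar\LL_i$ be the pullback to $\Mm$ of the $i$th cotangent line on the space of stable curves $\Mbar_{0,r+1}$, and let $\bar\psi_i$ be its class. This bundle is nef and its weights are zero, so it is Graham-nef. Let $D_i$ be the sum of the boundary divisors which separate $p_i$ from all the other marked points, and let $D$ be the sum of those which separate $p_0$ from both $p_1$ and $p_2$. Differentiating the contraction of the universal curve onto its stabilization, with respect to all marked points or to $p_0,p_1,p_2$ only, gives equivariant isomorphisms
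\begin{equation}\label{eq:compare}
 \LL_i\cong\bar\LL_i(D_i)\qquad\text{and}\qquad\LL_0\cong\Oo(D).
\end{equation}

\section{Some nef bundles}\label{s:nef}

Let $L$ be a nef line bundle on $X$, and put $b=L\cdot\dd$. Let $J\subseteq\{0,\ldots,r\}$ satisfy $b+|J|>0$, and write $p_J=\sum_{j\in J}p_j$. The bundle $f^*L^{-1}(-p_J)$ has degree $\leq0$ on each component of a fiber of $\pi$ and negative total degree, so it has no sections on the fiber. Hence
\[
 \Ww_{L,J}=\pi_*\big(\omega_\pi(p_J)\otimes f^*L\big)=\big(R^1\pi_*(f^*L^{-1}(-p_J))\big)^\vee
\]
is a vector bundle of rank $b+|J|-1$, compatible with base change.

\begin{proposition}\label{p:nef}
The bundle $\Ww_{L,J}$ is Graham-nef.
\end{proposition}

\begin{proof}
For $s\in H^0(X,L)$, let $\Mm_s\subseteq\Mm$ be the open set where the zero scheme of $f^*s$ consists of $b$ reduced points, none of them a node or a marked point. These sets cover $\Mm$, by Bertini's theorem. Labeling the zeros $q_1,\ldots,q_b$ gives a finite \'etale cover $\Mm'_s\to\Mm_s$. Let $\Mm'$ be the closure of $\Mm'_s$ in $\Mmbar_{0,r+1+b}(X,\dd)$, and let $g\colon\Mm'\to\Mm$ be the forgetful map, which is proper.

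The universal curve $\pi'$ over $\Mm'$ contracts onto the pullback of $\pi$, and $f^*s$ vanishes along each $q_k$. Pulling back by the contraction and multiplying by $f^*s$ therefore defines a map
\[
 g^*R^1\pi_*\big(f^*L^{-1}(-p_J)\big)\to R^1\pi'_*\Oo(-p_J-q_1-\cdots-q_b),
\]
which is an isomorphism over $\Mm'_s$. The marked sections of $\pi'$ are disjoint and $R\pi'_*\Oo=\Oo$, so the target is the trivial bundle $\Oo^{b+|J|}/\Oo$. Dualizing, we find that
\begin{equation}\label{eq:gen}
 \text{global sections of $g^*\Ww_{L,J}$ on $\Mm'$ generate it over $\Mm'_s$.}
\end{equation}
Given a smooth projective curve mapping to $\Mm$, choose $s$ so that the image meets $\Mm_s$. A finite cover of the curve lifts to $\Mm'$, with generic point in $\Mm_s'$. On this cover every quotient line bundle of $\Ww_{L,J}$ has a nonzero section. Thus $\Ww_{L,J}$ is nef.

Now let $f\colon C\to X$ be a fixed point. A finite cover of $T$ acts on $C$, fixing the nodes and marked points. Taking residues gives an equivariant exact sequence
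\[
 0\to\bigoplus_{C'}H^0(C',\omega_{C'}\otimes f^*L)\to H^0(C,\omega_C(p_J)\otimes f^*L)\to\bigoplus_pL_{f(p)},
\]
where $C'$ runs over the components, and $p$ over the nodes and the $p_j$ with $j\in J$. The weights on the right lie in $\Lambda$. Contracted components contribute nothing on the left. On any other component the torus acts nontrivially, with fixed points $0$ and $\infty$, and the invariant form $dz/z$ embeds $H^0(C',\omega_{C'}\otimes f^*L)$ in $H^0(C',f^*L)$. The weights of this last space lie on the segment joining the weights of $L_{f(0)}$ and $L_{f(\infty)}$, hence in $\Lambda$.
\end{proof}

\begin{corollary}\label{c:psi}
Each $\Aa_i$ is Graham-nef, and some power of it is globally generated.
\end{corollary}

\begin{proof}
Take $L=H$, and let $J$ consist of all indices except $i$. We claim that evaluation at $p_i$ gives a surjection $\Ww_{H,J}\to\Aa_i$. By duality, it is enough to check the following for a stable map in $\Mm_s$: a function on $C$ with at most a simple pole at $p_i$, which vanishes on $p_J$ and at the zeros of $f^*s$, is zero.

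Let $C'$ be the component containing $p_i$. The function is constant on each tree attached to $C'$. By stability and the ampleness of $H$, such a tree contains a marked point or a zero of $f^*s$, so the constant is zero. On $C'$ the function therefore vanishes at every special point other than $p_i$. There is at least one such point, and there are at least two if $C'$ is contracted. If $C'$ is not contracted, it also contains a zero of $f^*s$. In both cases the function has two zeros and at most one pole on $C'$, which proves the claim. So $\Aa_i$ is Graham-nef.

By \eqref{eq:gen}, at any point of $\Mm'_s$ some global section of $g^*\Aa_i$ is nonzero. The elementary symmetric functions of its $b!$ values are sections of $\Aa_i,\Aa_i^2,\ldots,\Aa_i^{b!}$ on $\Mm_s$, and they do not all vanish at the image of that point. They extend to $\Mm$, because $g_*\Oo_{\Mm'}$ is finite over $\Oo_\Mm$ and $\Mm$ is normal. Hence $\Aa_i^\nu$ is globally generated whenever $\nu$ is divisible by $1,\ldots,b!$.
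\end{proof}

\section{Transversality}\label{s:transverse}

Let $\tilde X(w)\to X(w)$ and $\tilde Y(v)\to Y(v)$ be Bott-Samelson resolutions, equivariant for $B$ and $B^-$ respectively. Each is an isomorphism over the open cell, whose complement upstairs is a simple normal crossings divisor, the \emph{boundary}. Write $\bar y$ for the image in $X$ of a point $y$ of one of these varieties, and put
\[
 \tilde Y=\tilde X(w)\times\tilde Y(v_1)\times\cdots\times\tilde Y(v_r).
\]
Let $U$ be the unipotent radical of $B$, and let $T$ act on $\Aff=U^r$ by conjugation. As a $T$-variety, $\Aff$ is a representation whose weights $\beta_1,\ldots,\beta_a$ lie in $\Lambda$. We compactify it to $\bar\Aff=\prod\PP^1_{\beta_j}$, where $\PP^1_\beta=\CC_\beta\cup\{\infty\}$, and denote the coordinates by $\zeta=(\zeta_1,\ldots,\zeta_a)$.

Consider the $T$-equivariant map
\[
 \Psi\colon\Mm\times\Aff\to X^{r+1},\qquad(f,u)\mapsto\big(f(p_0),u_1^{-1}f(p_1),\ldots,u_r^{-1}f(p_r)\big),
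\]
which restricts to the evaluation map over $0\in\Aff$. Let
\[
 \Vv=(\Mm\times\Aff)\times_{X^{r+1}}\tilde Y.
\]
This is a closed substack of $\Mm\times\Aff\times\tilde Y$, so it is proper over $\Aff$.

\begin{lemma}\label{l:transverse}
The stack $\Vv$ is smooth of the expected dimension, or empty. The boundaries of $\Mm$ and of the factors of $\tilde Y$ pull back to divisors whose sum is reduced with normal crossings. If $\Zz\subseteq\Mm$ is closed, irreducible and $G$-stable, then each component of its preimage in $\Vv$ has the same codimension as $\Zz$.
\end{lemma}

\begin{proof}
Since $G\to X$ has local sections, $\ev_0$ is a locally trivial fibration, compatibly with all $G$-stable substacks. So $\Mm\times_X\tilde X(w)$ is locally the product of an open subset of $\tilde X(w)$ with a fiber of $\ev_0$, and the analogous assertions hold for it.

The variety $U\times\tilde Y(v)$ is open in $G\times^{B^-}\tilde Y(v)$, which is smooth over $X$ by equivariance and generic smoothness. Hence $(u,y)\mapsto u\bar y$ is a smooth map $U\times\tilde Y(v)\to X$. The same holds with $\tilde Y(v)$ replaced by any intersection of boundary components. The lemma follows, because $\Vv\to\Mm\times_X\tilde X(w)$ is a base change of $\prod_i(U\times\tilde Y(v_i))\to X^r$.
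\end{proof}

Theorem~\ref{t:main} will be deduced from the following more general statement.

\begin{theorem}\label{t:general}
Let $\Zz$ be an effective $G$-invariant cycle on $\Mm$, and let $\Theta$ be a product of Schur polynomials in the equivariant Chern classes of Graham-nef bundles on $\Mm$. Then
\[
 \int_\Zz\Theta\cdot\ev_0^*x(w)\cdot\prod_{i=1}^r\ev_i^*y(v_i)\in\QQ_{\geq0}[\alpha_1,\ldots,\alpha_n].
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{l:transverse}, $\Zz$ pulls back to an effective $T$-invariant cycle on $\Vv$, whose pushforward to $\Mm\times\Aff$ has class
\[
 [\Zz\times\Aff]\cdot\Psi^*\big(x(w)\times y(v_1)\times\cdots\times y(v_r)\big).
\]
Let $\Zz'$ be the closure of this cycle in $\Mm\times\bar\Aff\times\tilde Y$. Restriction to the origin of $\bar\Aff$ factors through $\Aff$, so the integral in the theorem equals
\[
 \int_{\Zz'}\Theta\cdot\prod_{j=1}^ac_1^T\big(\zeta_j^*\Oo([0])\big).
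\]
The bundle $\Oo([0])$ on $\PP^1_{\beta_j}$ is ample, with weights $\beta_j$ and $0$. It is therefore Graham-nef, and Lemma~\ref{l:FL} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{eq:compare},
\[
 \prod_{i=0}^r\theta_{k_i}^{(i)}=\prod_{i:\,k_i>0}(\bar\psi_i+[D_i])\,c_1^T(\Aa_i)^{k_i-1}.
\]
The $D_i$ lie in a normal crossings divisor, and no two share a component, since $r\geq2$. So a product of distinct $[D_i]$ is the class of an effective $G$-invariant cycle. Next, with $\rho_j=L_j\cdot\dd-1$, the Euler class of $R^1\pi_*f^*E$ is
\[
 (-1)^\rho\prod_{j=1}^m\Big(\sum_kc^T_{\rho_j-k}(\Ww_{L_j,\emptyset})\,t_j^k\Big).
\]
The bundles $\bar\LL_i$, $\Aa_i$ and $\Ww_{L_j,\emptyset}$ are Graham-nef. Expand both products and apply Theorem~\ref{t:general} to each term.
\end{proof}

\section{Optimality}\label{s:sharp}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(1)]
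By Graham's theorem, multiplication by $y(s_\alpha)$ has a Graham-positive matrix in the basis $y(v)$, and hence also in the dual basis $x(w)$. Sufficiency follows by expanding $\psi(\psi+h+(\lambda-h))^{k-1}$.

For necessity, write $\lambda=\mu+\sum a_\alpha y(s_\alpha)$ with $\mu\in H^2_T(\pt;\RR)$. In degree zero,
\[
 \langle\psi(\psi+\lambda),1,1;x(\id)\rangle_0=\mu,
\]
so $\mu\in\Lambda$. Now take $\dd=[X(s_\alpha)]$, and put $c=c_1(X)\cdot\dd\geq2$. The class $h^{c-2}$ is a Graham-positive combination of the $y(v)$. By hypothesis and the string equation,
\[
 0\leq\langle\psi(\psi+\lambda)h^{c-2},1;x(\id)\rangle_\dd=\int_F(\psi_1+\ev_1^*\lambda)\,\ev_1^*h^{c-2},
\]
where $F$ is the fiber of $\ev_0\colon\Mmbar_{0,2}(X,\dd)\to X$ over the base point. As $\dim F=c-1$, this is a number, and it may be computed non-equivariantly.

Curves of degree $\dd$ are lines in the embedding defined by $H$. Thus $F$ is a $\PP^1$-bundle over the variety of such lines through the base point, with a section $p_0$ which is contracted by $\ev_1$. The bundle $\LL_1$ is the relative canonical bundle twisted by $p_0$. The classes $\psi_1$, $\ev_1^*\lambda$ and $\ev_1^*h$ all vanish on the section, and have degrees $-1$, $a_\alpha$ and $1$ on the fibers. So the integral equals $(a_\alpha-1)\int_F\ev_1^*h^{c-1}$. The last factor is positive, since $\ev_1$ is injective away from the section. Therefore $a_\alpha\geq1$.
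\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(2)]
Write $\langle\cdots\rangle=\sum_\dd\qq^\dd\langle\cdots\rangle_\dd$, and allow insertions to involve $\bar\psi$ and $\qq$. The divisor $D_i$ is the sum over $\dd'\neq0$ of the images of
\[
 \Mmbar_{0,r+1}(X,\dd-\dd')\times_X\Mmbar_{0,2}(X,\dd').
\]
On such a product, $\psi_i$ and $\ev_i$ come from the second factor. All the $\bar\psi_j$, and the $\psi_j$ and $\ev_j$ with $j\ne i$, come from the first. By \eqref{eq:compare}, an insertion $\bar\psi^{\,l}\psi^{k+1}\sigma$ in any position can therefore be replaced by
\[
 \bar\psi^{\,l+1}\psi^k\sigma+\sum_{\dd'\neq0}\qq^{\dd'}\,\bar\psi^{\,l}\,(\ev_0)_*\big(\psi_1^k\,\ev_1^*\sigma\big),
\]
where the pushforward is from $\Mmbar_{0,2}(X,\dd')$. Iterating gives a linear map $\gamma\mapsto\bar\gamma\in H_T^*(X;\RR)[\bar\psi][[\qq]]$, independent of $r$, which fixes primary classes and satisfies
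\begin{equation}\label{eq:km}
 \langle\gamma_1,\ldots,\gamma_r;\gamma_0\rangle=\langle\bar\gamma_1,\ldots,\bar\gamma_r;\bar\gamma_0\rangle.
\end{equation}

Let $1^{k+1}$ stand for $k+1$ insertions of $1$. By the unit axiom, the Gromov-Witten class of $(y(v),1^{k+1};x(w))$ in the cohomology of $\Mbar_{0,k+3}$ is the constant $\delta_{vw}$. Since $\int_{\Mbar_{0,k+3}}\psi_i^l=\delta_{kl}$, we get
\[
 \langle\bar\psi^{\,l}y(v),1^{k+1};x(w)\rangle=\langle y(v),1^{k+1};\bar\psi^{\,l}x(w)\rangle=\delta_{kl}\,\delta_{vw}.
\]
Together with \eqref{eq:km}, this identifies the coefficients of $\bar\gamma$:
\[
 \bar\gamma=\sum_{k,v}\langle\gamma,1^{k+1};x(v)\rangle\,\bar\psi^{\,k}y(v)=\sum_{k,w}\langle y(w),1^{k+1};\gamma\rangle\,\bar\psi^{\,k}x(w).
\]
In \eqref{eq:km}, use the first expansion for $\gamma_1,\ldots,\gamma_r$ and the second for $\gamma_0$. The coefficients are Graham-positive by hypothesis, and the invariants they multiply are Graham-positive by Theorem~\ref{t:general}.
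\end{proof}

\section{$K$-theory}\label{s:K}

Write $R_+=\NN[e^{-\alpha_1}-1,\ldots,e^{-\alpha_n}-1]$. By Corollary~\ref{c:psi}, Theorem~\ref{t:K} is a special case of the following.

\begin{theorem}\label{t:Kgeneral}
Let $\Nn,\Nn_1,\ldots,\Nn_k$ be Graham-nef line bundles on $\Mm$, with $\Nn_1,\ldots,\Nn_k$ globally generated. Put $\delta=\ell(w)+c_1(X)\cdot\dd+r-2-\sum\ell(v_i)-k$. Then
\[
 (-1)^\delta\,\chi^T\Big(\Mm,\ \LL_0^{-1}\Nn^{-1}\prod_{j=1}^k(1-\Nn_j^{-1})\cdot\ev_0^*\xi_w\cdot\prod_{i=1}^r\ev_i^*\Oo^{v_i}\Big)\in R_+.
\]
\end{theorem}

We need a positivity statement on varieties, and a way to pass from stacks to varieties. Invariant divisors carry their natural linearizations, and characters are regarded as elements of $\Pic^T$. Let $\Omega=\{\sum c_i\alpha_i : c_i>-1\text{ for all }i\}$. This set is open, it satisfies $\Omega+\Lambda=\Omega$, and every character in it lies in $\Lambda$.

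\begin{proposition}\label{p:KV}
Let $Z$ be a smooth irreducible projective $T$-variety with an invariant simple normal crossings divisor $\Sigma$. Let $\Ll$ be an equivariant line bundle with $\Ll=A+\Xi$ in $\Pic^T(Z)_\QQ$, where $A$ is ample with weights in $\Omega$ at all fixed points, and $\Xi$ is a $\QQ$-divisor supported on $\Sigma$ with coefficients in $[0,1)$. For $1\leq j\leq a$, let $\beta_j\in\Lambda$ be a character, and let $\zeta_j\colon Z\to\PP^1_{\beta_j}$ be an equivariant map which is constant or has $\zeta_j^{-1}(\infty)\subseteq\Sigma$. Then
\[
 (-1)^{\dim Z-a}\,\chi^T\Big(Z,\Ll^{-1}\prod_{j=1}^a\zeta_j^*[\Oo_0]\Big)\in R_+.
\]
\end{proposition}

\begin{proof}
We use induction on $a$. Suppose $a=0$. By Kawamata-Viehweg vanishing \cite[Theorem~9.1.18]{laz} and Serre duality, the expression is the character of $H^0(Z,\omega_Z\otimes\Ll)^\vee$. It suffices to show that the weight $\gamma$ of any eigensection of $\omega_Z\otimes\Ll$ lies in $\Lambda$, since then $e^{-\gamma}\in R_+$.

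Let $\eta$ be a fundamental coweight. By the Bia{\l}ynicki-Birula decomposition, there is a component of the fixed locus of $\eta$ along which $\eta$ has nonnegative weights on the cotangent bundle of $Z$. Choose a $T$-fixed point $z$ in it, and let $\tau_1,\tau_2,\ldots$ be the weights of $T_z^*Z$. The conormal weights of the branches of $\Sigma$ at $z$ form a sublist of these. So $\Ll_z$ has weight $\mathrm{wt}(A_z)-\sum b_l\tau_l$ with $0\leq b_l<1$. The leading term of the eigensection at $z$ is a nonzero element of $\mathrm{Sym}(T_z^*Z)\otimes(\omega_Z\otimes\Ll)_z$. Hence
\[
 \gamma=\mathrm{wt}(A_z)+\sum_l(n_l+1-b_l)\tau_l\qquad\text{with all }n_l\geq0,
\]
and $\langle\gamma,\eta\rangle>-1$. This holds for each $\eta$, so $\gamma\in\Lambda$.

Now let $a>0$, and write $\beta=\beta_a$. On $\PP^1_\beta$ we have $\Oo([0])=e^{\beta}\Oo([\infty])$, so
\[
 [\Oo_0]=-(e^{-\beta}-1)+e^{-\beta}\big(1-\Oo(-[\infty])\big).
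\]
If $\zeta_a$ is constant, then $\zeta_a^*[\Oo_0]$ is $-(e^{-\beta}-1)$ or $0$, and we are done by induction. Otherwise put $F=\zeta_a^*[\infty]$. The first summand is again handled by induction, so it remains to treat $e^{-\beta}\Ll^{-1}(1-\Oo(-F))$.

For rational $c\in[0,1]$, set
\[
 \Ll_c=\Ll(\lceil cF-\Xi\rceil)=A+cF+\Xi_c,
\]
where $\Xi_c=\lceil cF-\Xi\rceil-(cF-\Xi)$ has coefficients in $[0,1)$. Then $\Ll_0=\Ll$ and $\Ll_1=\Ll(F)$. The bundle $\Ll_c$ changes just after each $c<1$ at which some component of $F$ has coefficient zero in $\Xi_c$. Increase the coefficients of $\Xi$ by small general amounts, subtracting the same divisor from $A$. This preserves the hypotheses, and ensures that at each such $c$ there is only one such component $S_c$. Thus $\Ll_c$ jumps to $\Ll_c(S_c)$, and
\[
 e^{-\beta}\Ll^{-1}(1-\Oo(-F))=\sum_c(e^\beta\Ll_c)^{-1}|_{S_c}.
\]
We have
\[
 e^\beta\Ll_c=\big(A+c\,\zeta_a^*\Oo([0])+(1-c)\beta\big)+\Xi_c,
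\]
and the class in parentheses is ample with weights in $\Omega$. The divisor $\Xi_c$ restricts to a divisor on $S_c$ with coefficients in $[0,1)$, supported on the simple normal crossings divisor $(\Sigma-S_c)|_{S_c}$. Each remaining $\zeta_j$ is constant on $S_c$ or has its poles in that divisor. So the inductive hypothesis applies on $S_c$. Since $\dim Z$ and $a$ both drop by one, the sign is unchanged.
\end{proof}

\begin{lemma}\label{l:stack}
Let $\Vv_1$ be a smooth irreducible separated Deligne-Mumford stack with trivial generic stabilizer and quasiprojective coarse space $p\colon\Vv_1\to V$. Let $\mu\colon Z\to V$ be a projective resolution. Let $Q$ be a $\QQ$-Cartier $\QQ$-divisor on $V$ such that the fractional parts of $p^*Q$ and $\mu^*Q$ have normal crossings support. Then
\[
 R\mu_*\Oo_Z(-\lceil\mu^*Q\rceil)\qquad\text{and}\qquad Rp_*\Oo_{\Vv_1}(-\lceil p^*Q\rceil)
\]
are concentrated in degree zero, and are equal as subsheaves of $\CC(V)$.
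\end{lemma}

\begin{proof}
In degree zero, both consist of the rational functions whose divisor is at least $Q$. The functor $p_*$ is exact, so it remains to show that the higher direct images under $\mu$ vanish.

By relative Kawamata-Viehweg vanishing \cite[Theorem~1-2-3]{kmm}, the complex $R\mu_*\omega_Z(\lceil\mu^*Q\rceil)$ is a single sheaf $\Jj$. Let $\varphi$ be a local equation for a Cartier multiple $lQ$. The usual computation in normal crossings coordinates shows that $\Jj$ consists of the rational top forms $\eta$ for which $|\varphi|^{2/l}|\eta|^2$ is locally integrable. \'Etale locally on $V$, the stack $\Vv_1$ is the quotient of a smooth variety $V'$ by a finite group. Integrability can equally be tested on $V'$, so $\Jj$ is the invariant part of the direct image of the line bundle $\omega_{V'}(\lceil p^*Q\rceil)$. In particular, it is a maximal Cohen-Macaulay sheaf on the Cohen-Macaulay variety $V$. By Grothendieck duality, $R\mu_*\Oo_Z(-\lceil\mu^*Q\rceil)=R\mathcal{H}om(\Jj,\omega_V)$ is concentrated in degree zero.
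\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Kgeneral}]
\emph{Step 1: the incidence stack.} By Lemma~\ref{l:sections}, each $\Nn_j$ is generated by a $T$-module $N_j$ of sections with weights in $\Lambda$. Enlarge the representation $\Aff$ of \S\ref{s:transverse} to $U^r\times N_1\times\cdots\times N_k$, keeping the notation $a$, $\beta_j$, $\zeta_j$. Add to the definition of $\Vv$ the conditions that the chosen sections vanish at the stable map. The new $\Vv$ is a vector bundle over the old one, so Lemma~\ref{l:transverse} still holds. It is proper over $\Aff$, and has dimension $\delta+a$.

The structure sheaf of $\tilde Y(v)$ pushes forward to $\Oo^v$, and the ideal sheaf of the boundary of $\tilde X(w)$ pushes forward to $\xi_w$ (see \cite{brion} or \cite[Lemma~5.1]{bcmp}). The fiber square of \S\ref{s:transverse} is Tor-independent, since its corners are smooth of the expected dimensions. The new equations contribute Koszul factors $1-\Nn_j^{-1}$. Let $\Delta\subset\Vv$ be the sum of the pullbacks of $D$ and of the boundary of $\tilde X(w)$; it is reduced with normal crossings. By base change and \eqref{eq:compare}, the Euler characteristic in the theorem is the restriction to $0\in\Aff$ of
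\[
 [R\zeta_*(\Nn^{-1}(-\Delta))]\in K_T(\Aff).
\]
We treat each component $\Vv_1$ of $\Vv$ separately. By Lemma~\ref{l:transverse}, its general point has irreducible domain and lies over the open cells, so its generic stabilizer is trivial. Let $V\subseteq\Mbar\times\Aff\times\tilde Y$ be its coarse space, and let $Z$ be an equivariant projective resolution of the closure of $V$ in $\Mbar\times\bar\Aff\times\tilde Y$.

\emph{Step 2: a nef and big divisor.} Let $\sigma\in H^0(X,H)$ be the extremal weight vector which is nonzero at $w$. The affine open set $X_\sigma=\{\sigma\neq0\}$ meets $X(w)$ exactly in its open cell. The product of $\ev_0^*\sigma$ with the tautological section of $\LL_0=\Oo(D)$ is an eigensection $\sigma'$ of $\Aa_0$, whose zero set in $\Vv$ is $\Delta$. A power of $\sigma'$ descends to $\Mbar$, so $\sigma'$ has a $\QQ$-divisor on $Z$. Put
\[
 \Gamma=\dv_Z(\sigma')+\sum\zeta_j^*[\infty],
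\]
summing over the nonconstant $\zeta_j$. This divisor is invariant and effective, and it is nef by Corollary~\ref{c:psi}.

We claim that $\Gamma$ is big. Let $z$ be the contraction of the universal curve onto $\PP^1$ which sends $p_0,p_1,p_2$ to $\infty,0,1$. Over the complement of $D$ it is an isomorphism near the section $p_0$, and $z(p_i)\neq\infty$ for $i>0$. So the following functions are regular on $Z\smallsetminus\Gamma$: the $\zeta_j$; the $z(p_i)$ for $i>0$; and the Taylor coefficients at $p_0$ of $\varphi\circ f$ in the parameter $1/z$, for $\varphi\in\CC[X_\sigma]$. They separate points on the dense open set where $Z$ agrees with $V$, the domain is irreducible, and the point of $\tilde Y$ lies over the open cells. By the noetherian property, finitely many of them suffice. These, together with $1$, are sections of a multiple of $\Gamma$ which define a generically injective map. This proves the claim.

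By Kodaira's lemma there is an effective $\QQ$-divisor $\Gamma'$ with $\Gamma-\Gamma'$ ample, and by choosing an eigensection we can take it to be invariant. Choose also a nonzero rational eigensection $s$ of $\Nn$ on $\Vv_1$, of weight $\kappa$; one exists on any invariant affine open subset of the automorphism-free locus. Blow up $Z$ equivariantly, and add a small effective exceptional divisor to $\Gamma'$ so that $\Gamma-\Gamma'$ stays ample. In this way we may assume that $\Gamma$, $\Gamma'$ and $\dv_Z(s)$ are supported on an invariant simple normal crossings divisor $\Sigma$.

\emph{Step 3: conclusion.} For small rational $\epsilon>0$, put
\[
 Q=\dv_Z(s)+\epsilon\Gamma\qquad\text{and}\qquad\Ll=e^\kappa\,\Oo_Z(\lceil Q\rceil).
\]
Over $\Aff$, the divisor $Q$ is pulled back from a $\QQ$-Cartier divisor on $V$. The pullback of the latter to $\Vv_1$ is $\dv(s)+\epsilon\dv(\sigma')$, whose fractional part is supported on $\Delta$ and whose round-up is $\dv(s)+\Delta$. Also $\Nn=e^\kappa\Oo(\dv(s))$ on $\Vv_1$. By Lemma~\ref{l:stack}, the complexes $R\zeta_*\Ll^{-1}$ and $R\zeta_*(\Nn^{-1}(-\Delta)|_{\Vv_1})$ agree equivariantly over $\Aff$. So the contribution of $\Vv_1$ is
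\[
 \chi^T\Big(Z,\Ll^{-1}\prod_{j=1}^a\zeta_j^*[\Oo_0]\Big).
\]
For rational $0<\epsilon'<1$, we have $\Ll=A+\Xi$ in $\Pic^T(Z)_\QQ$, with
\[
 A=\Nn+\epsilon(\Gamma-\epsilon'\Gamma')\qquad\text{and}\qquad\Xi=\lceil Q\rceil-Q+\epsilon\epsilon'\Gamma'.
\]
The class $A$ is ample, because $\Nn$ and $\Gamma$ are nef and $\Gamma-\Gamma'$ is ample. The weights of $\Nn$ lie in $\Lambda$, so for $\epsilon$ small enough those of $A$ lie in $\Omega$, whatever the value of $\epsilon'$. Having fixed $\epsilon$, choose $\epsilon'$ so small that $\Xi$ has coefficients in $[0,1)$. Since $\dim Z-a=\delta$, Proposition~\ref{p:KV} completes the proof.
\end{proof}

\begin{thebibliography}{BCMP}

\bibitem[AC]{ac} D.~Anderson and L.~Chen, \emph{Positivity of equivariant Gromov-Witten invariants}, Math. Res. Lett. \textbf{22} (2015); arXiv:1110.5900.

\bibitem[AGM]{agm} D.~Anderson, S.~Griffeth, and E.~Miller, \emph{Positivity and Kleiman transversality in equivariant $K$-theory of homogeneous spaces}, J. Eur. Math. Soc. \textbf{13} (2011).

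\bibitem[Br]{brion} M.~Brion, \emph{Positivity in the Grothendieck group of complex flag varieties}, J. Algebra \textbf{258} (2002).

\bibitem[BCMP]{bcmp} A.~Buch, P.-E.~Chaput, L.~Mihalcea, and N.~Perrin, \emph{Positivity in equivariant quantum $K$-theory of $G/P$}, arXiv:2612.35179.

\bibitem[BM]{bm} A.~Buch and L.~Mihalcea, \emph{Quantum $K$-theory of Grassmannians}, Duke Math. J. \textbf{156} (2011).

\bibitem[CL]{cl} A.~Cela and Y.~Q.~Liu, \emph{On positivity of $\psi$-classes on spaces of stable maps}, arXiv:2612.36845.

\bibitem[CHS]{chs} I.~Coskun, J.~Harris, and J.~Starr, \emph{The ample cone of the Kontsevich moduli space}, Canad. J. Math. \textbf{61} (2009).

\bibitem[FL]{fl} W.~Fulton and R.~Lazarsfeld, \emph{Positive polynomials for ample vector bundles}, Ann. of Math. \textbf{118} (1983).

\bibitem[FP]{fp} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997).

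\bibitem[GGR]{vggr} M.~van Garrel, T.~Graber, and H.~Ruddat, \emph{Local Gromov-Witten invariants are log invariants}, Adv. Math. \textbf{350} (2019).

\bibitem[Ge]{getzler} E.~Getzler, \emph{Intersection theory on $\bar{\mathcal M}_{1,4}$ and elliptic Gromov-Witten invariants}, J. Amer. Math. Soc. \textbf{10} (1997).

\bibitem[Gr]{graham} W.~Graham, \emph{Positivity in equivariant Schubert calculus}, Duke Math. J. \textbf{109} (2001).

\bibitem[KMM]{kmm} Y.~Kawamata, K.~Matsuda, and K.~Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. \textbf{10} (1987).

\bibitem[KP]{kp} B.~Kim and R.~Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, in Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001.

\bibitem[Ko]{kollar} J.~Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. \textbf{32} (1990).

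\bibitem[KM]{km} M.~Kontsevich and Yu.~Manin, \emph{Relations between the correlators of the topological sigma-model coupled to gravity}, Comm. Math. Phys. \textbf{196} (1998).

\bibitem[La]{laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem[Mi]{mihalcea} L.~Mihalcea, \emph{Positivity in equivariant quantum Schubert calculus}, Amer. J. Math. \textbf{128} (2006).

\bibitem[Ya]{yang} L.~Yang, \emph{Positivity of Schubert structure constants in $QK_T(G/B)$}, arXiv:2612.24173.

\end{thebibliography}

\end{document}
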